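\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal $L_p$-discrepancy of infinite sequences\\ for convex polygons and prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck and Chen showed in 1997 that finite planar point sets can have the same order of mean square discrepancy for convex polygons with fixed side directions as for rectangles. For infinite sequences, and for polytopes other than parallelotopes in higher dimensions, the known upper and lower bounds differ by a power of $\log N$. We close this gap for all convex polygons and, in every dimension $d$, for all products of a convex polygon with a box. For $1<p<\infty$ the optimal order of the $L_p$-discrepancy is $(\log N)^{d/2}/N$ for infinite sequences and, in dimension $d\ge3$, $(\log N)^{(d-1)/2}/N$ for finite point sets. A single explicit sequence is optimal for all these $p$ and all polygons with rational slopes.
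\end{abstract}

\noindent\emph{Keywords:} $L_p$-discrepancy, convex polygons, admissible lattices, digit interlacing\\
\emph{MSC 2020:} 11K06, 11K38, 11P21

\section{Introduction}

Let $d\ge2$ and let $\cP$ be a multiset of $N$ points in $[0,1]^d$. The discrepancy of $\cP$ in a measurable set $A\subseteq[0,1]^d$ is
\[
D_{\cP}(A)=\frac{\#(\cP\cap A)}{N}-\lambda_d(A),
\]
where $\lambda_d$ is Lebesgue measure. A \emph{direction} is a unit vector in $\R^2$. Let $\Theta$ be a finite set of directions, not all parallel. A \emph{$\Theta$-polygon} is a closed convex polygon each of whose sides is parallel to an element of $\Theta$. A \emph{$\Theta$-prism} is a set
\[
A=K\times[\alpha_1,\beta_1)\times\cdots\times[\alpha_{d-2},\beta_{d-2}),
\]
where $K$ is a $\Theta$-polygon. For $d=2$ it is just the polygon. With $T(A)=\{\bs y\in\R^d: A+\bs y\subseteq[0,1]^d\}$ we define
\[
L^\Theta_{p,N}(\cP)=\sup_A\Big(\int_{T(A)}|D_{\cP}(A+\bs y)|^p\dd\bs y\Big)^{1/p},\qquad 1\le p<\infty,
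\]
where $A$ runs over all $\Theta$-prisms. For an infinite sequence $\cS$ we write $L^\Theta_{p,N}(\cS)$ for the discrepancy of its first $N$ terms. The notation $f\ll g$ means $f\le Cg$ for a constant $C$, and subscripts indicate on what $C$ depends.

Only the position of the prism is averaged here. An upper bound for $L^\Theta_{p,N}$ therefore holds also for any further average over shapes, such as the average over dilations of one prism. If $\Theta$ consists of the two coordinate directions, then $L^\Theta_{p,N}$ dominates the usual extreme (unanchored) $L_p$-discrepancy.

For axis-parallel boxes and $1<p<\infty$ the optimal orders are known. For finite sets the order is $(\log N)^{(d-1)/2}/N$. The lower bound is due to Roth \cite{R54} and Schmidt \cite{S77}, and the upper bound to Davenport \cite{Da56}, Roth \cite{R79,R80} and Chen \cite{C80}. For infinite sequences the order is $(\log N)^{d/2}/N$. Proinov \cite{P86} proved the lower bound. It was attained by Dick and Pillichshammer \cite{DP14} for $p\le2$, and by Dick, Hinrichs, Markhasin and Pillichshammer \cite{DHMP} for all finite $p$. See \cite{KP22} for unanchored boxes and \cite{KNP26} for periodic boxes.

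Much less is known once oblique sides are allowed. For finite sets in the plane, Beck and Chen \cite{BC97} obtained the order $(\log N)^{1/2}/N$ for the $L_2$-discrepancy with respect to homothetic copies of a convex polygon. Related planar results are in \cite{BO15,BMPS,CT07}. In higher dimensions, Drmota \cite{Dr96} extended Roth's lower bound to homothetic copies of simple convex polytopes. Upper bounds for polytopes with fixed facet directions were given by K\'arolyi \cite{K95}, Skriganov \cite{Sk98} and Nikolov \cite{N17}. The smallest of these is Skriganov's $(\log N)^{d-1+\varepsilon}/N$, which comes from generic lattices. Its exponent is about twice that of the lower bound. To our knowledge, the optimal order has not been determined for any polytope in dimension $d\ge3$ other than parallelotopes, nor for infinite sequences and triangles in the plane.

Our main result is the following.

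\begin{thm}\label{thm:main}
Let $d\ge2$ and let $\Theta^*$ be a countable set of directions. There is an infinite sequence $\cS$ in $[0,1]^d$ such that for every finite $\Theta\subseteq\Theta^*$
\[
L^\Theta_{p,N}(\cS)\ll_{p,d,\Theta,\Theta^*}\frac{(\log N)^{d/2}}{N}\qquad\text{for all } N\ge2 \text{ and } 1\le p<\infty .
\]
If $\Theta^*$ is the set of all directions of integer vectors, then $\cS$ is explicit.
\end{thm}

For finite point sets we can also treat the classical periodic setting. For $A\subseteq[0,1)^d$, $0<r\le1$ and $\bs y\in[0,1)^d$, let $A(r,\bs y)$ be the set $rA+\bs y$ reduced modulo $\Z^d$.

\begin{thm}\label{thm:sets}
Let $d\ge3$ and $N\ge2$.
\begin{enumerate}
\item[(a)] There is an $N$-point set $\cP$ with $L^\Theta_{p,N}(\cP)\ll_{p,d,\Theta}(\log N)^{(d-1)/2}/N$ for all $1\le p<\infty$.
\item[(b)] For every $\Theta$-prism $A\subseteq[0,1)^d$ and every $1\le p<\infty$ there is an $N$-point set $\cP$ in $\R^d/\Z^d$ with
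\[
\Big(\int_0^1\!\int_{[0,1)^d}|D_{\cP}(A(r,\bs y))|^p\dd\bs y\dd r\Big)^{1/p}\ll_{p,d,\Theta}\frac{(\log N)^{(d-1)/2}}{N}.
\]
\end{enumerate}
\end{thm}

Roth's method shows that the bounds for $L^\Theta_{p,N}$ cannot be improved.

\begin{thm}\label{thm:lower}
Let $d\ge2$ and $1<p<\infty$. There is $c=c(p,d,\Theta)>0$ such that $L^\Theta_{p,N}(\cP)\ge c(\log N)^{(d-1)/2}/N$ for every $N$-point set $\cP$, and such that every infinite sequence $\cS$ satisfies $L^\Theta_{p,N}(\cS)\ge c(\log N)^{d/2}/N$ for infinitely many $N$.
\end{thm}

The proof builds on several earlier ideas. As in \cite{BC97,CT07}, we use a planar lattice for which all side directions are badly approximable. We run through the cosets of this lattice in its dyadic refinements, as Roth \cite{R79} did for boxes in dimension three. The other coordinates are read off from residues modulo odd prime powers, in the spirit of Halton \cite{H60}. We always reduce both lattice coordinates modulo the same number. Every congruence class then consists of translates of \emph{dilates} of the original lattice, and so it is good for all side directions at once.

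The classical existence proofs average over random shifts, which gives a bound for each single $N$ only. Two devices make our bound hold for all $N$. First, each further coordinate interlaces the digits belonging to two different primes. This is an arithmetic version of Dick's interlacing of order two \cite{Di08}, and we analyse it through the Haar expansion and a Littlewood--Paley inequality, as was done for digital sequences in \cite{DHMP}. Second, a greedy ordering of the cosets keeps the number of points in the unit square close to its expected value.

We do not settle the problem for general polytopes; the tetrahedron remains open. Note also that Theorem~\ref{thm:main} concerns prisms contained in the cube.

Section~\ref{sec:con} describes the sequence and restates the main result as Theorem~\ref{thm:concrete}. Section~\ref{sec:haar} collects the analytic tools, and Section~\ref{sec:proof} contains the proof. Theorems~\ref{thm:sets} and~\ref{thm:lower} are proved in Section~\ref{sec:rest}.

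\section{Lattices and interlaced digits}\label{sec:con}

Throughout, $U=[0,1]^2$ and $s=d-2$.

\subsection{Admissible lattices}

Let $\Lambda\subset\R^2$ be a lattice of determinant $1$ and let $\Lambda^*$ be its dual lattice.

\begin{df}
The lattice $\Lambda$ is \emph{admissible for the direction $\tau$} if there is $c>0$ such that
\begin{equation}\label{eq:adm}
|\xi|\,|\xi\cdot\tau|\ge c\qquad\text{for all }\xi\in\Lambda^*\setminus\{0\}.
\end{equation}
\end{df}

\begin{lem}\label{lem:exist}
For every countable set of directions there is a lattice which is admissible for all of them. The lattice with orthonormal basis $(1,\sqrt2)/\sqrt3$, $(\sqrt2,-1)/\sqrt3$ is admissible for the direction of every nonzero integer vector.
\end{lem}

\begin{proof}
Choose an orthonormal basis $e,f$ with $e\cdot\tau\neq0$ for all given $\tau$, and put $\theta_\tau=(f\cdot\tau)/(e\cdot\tau)$. By a theorem of Schmidt \cite{S66}, countably many translates of the set of badly approximable numbers always have a common point. So there is $\alpha$ such that every $\alpha+\theta_\tau$ is badly approximable. Let $\Lambda^*$ be generated by $e$ and $\alpha e+f$. For $\xi=me+n(\alpha e+f)$ we have
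\[
\xi\cdot\tau=(e\cdot\tau)\big(m+n(\alpha+\theta_\tau)\big),\qquad |\xi|\ge|n|.
\]
This gives \eqref{eq:adm} for $n\ne0$, and the case $n=0$ is clear.

The explicit lattice is self-dual. Let $\xi\ne0$ have coordinates $(m,n)$ in the given basis, and let $g=(g_1,g_2)\in\Z^2\setminus\{0\}$. Then $\sqrt3\,\xi\cdot g=u+v\sqrt2$ with $u=g_1m-g_2n$ and $v=g_1n+g_2m$. Moreover $u^2+v^2=|g|^2|\xi|^2\ne0$. Hence
\[
1\le|u^2-2v^2|\le\sqrt3\,|\xi\cdot g|\cdot\sqrt3\,|g|\,|\xi| . \qedhere
\]
\end{proof}

From now on $\Lambda$ is admissible for the two coordinate directions. Then $|\xi_1\xi_2|$ is bounded away from zero on $\Lambda^*\setminus\{0\}$. The same holds on $\Lambda\setminus\{0\}$, because $\Lambda$ is $\Lambda^*$ rotated by a right angle. For such lattices it is classical that
\begin{equation}\label{eq:rect}
|\#(\Lambda\cap R)-\lambda_2(R)|\ll_\Lambda\log(2+\lambda_2(R))
\end{equation}
for every axis-parallel rectangle $R$; see Skriganov \cite{Sk94}.

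\subsection{Ordering the cosets}

Fix a basis $e_1,e_2$ of $\Lambda$ and put
\[
\Gamma=\bigcup_{k\ge0}2^{-k}\Lambda=\{ue_1+ve_2: u,v\in\Z[1/2]\}.
\]
A \emph{block of level $k\ge0$} is a coset $C$ of $2^{-k}\Lambda$ in $\Gamma$. For $k\ge1$ it splits into four blocks of level $k-1$. Its \emph{excess} is
\[
\delta(C)=\#(C\cap U)-4^k .
\]
The excess is additive under splitting. By \eqref{eq:rect} there is $c_0$ with $|\delta(C)|\le c_0(k+1)$.

We enumerate the blocks of level $0$ as $C_0,C_1,\ldots$ by assigning a block of level $k$ to each index range $[l4^k,(l+1)4^k)$. Write $\sigma(M)=\sum_{i<M}\delta(C_i)$. The rules are as follows.
\begin{enumerate}
\item For each $m\ge0$, the range $[0,4^m)$ receives $2^{-m}\Lambda$. The next three ranges of length $4^m$ receive the other three blocks of level $m$ in $2^{-m-1}\Lambda$.
\item These three blocks are subdivided recursively. The four sub-blocks of a block are assigned to the quarters of its range from left to right. If the current quarter starts at $M$, then $\sigma(M)$ is already determined. We take a remaining sub-block of smallest excess if $\sigma(M)\ge0$, and one of largest excess otherwise.
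\end{enumerate}
Any choice left open is decided by the lexicographic order of the representatives $ue_1+ve_2$ with $0\le u,v<2^{-k}$, where $k$ is the level of the blocks concerned. Put
\[
\Gamma_M=C_0\cup\cdots\cup C_{M-1}.
\]

\begin{lem}\label{lem:order}
Let $4^m\le M<4^{m+1}$. Then $\Gamma_M$ is a disjoint union of blocks of levels $0,\ldots,m$, with at most three blocks of each level. Moreover $|\sigma(M)|\le4c_0(m+1)$.
\end{lem}

\begin{proof}
The first claim follows by writing $M$ in base $4$. Put $H=4c_0(m+1)$. Then $|\sigma(l4^m)|\le H$ for $1\le l\le4$. It suffices to show that if $|\sigma|\le H$ at both ends of a range of level at most $m$, then rule 2 keeps $|\sigma|\le H$ at the three dividing points.

Suppose that the current value of $\sigma$ lies in $[0,H]$. If the smallest remaining excess is at most $0$, then the next value lies in $[-H,H]$. If it is positive, then all remaining excesses are positive, and the next value lies between the current value and the value at the right end of the range. A negative current value is treated symmetrically.
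\end{proof}

\subsection{The sequence}\label{sec:seq}

Let $b$ be an odd prime. The coordinates $u,v$ of $\gamma=ue_1+ve_2\in\Gamma$ are $b$-adic integers. Write $u=\sum_{n\ge1}u_nb^{n-1}$ and $v=\sum_{n\ge1}v_nb^{n-1}$ with $u_n,v_n\in\{0,\ldots,b-1\}$, and put
\[
\varepsilon_{b,n}(\gamma)=u_n+bv_n\in\{0,\ldots,b^2-1\}.
\]
Prescribing $\varepsilon_{b,1}(\gamma),\ldots,\varepsilon_{b,n}(\gamma)$ is the same as prescribing the coset of $\gamma$ modulo $b^n\Gamma$.

Now let $b,b'$ be distinct odd primes. Define radices $r_l=b^2$ for odd $l$ and $r_l=b'^2$ for even $l$. Let $R_0=1$ and $R_l=r_1\cdots r_l$. A \emph{digit string} $a=(a_l)_{l\ge1}$ with $a_l\in\{0,\ldots,r_l-1\}$ represents the number
\[
t(a)=\sum_{l\ge1}\frac{a_l}{R_l}\in[0,1].
\]
If the digits are independent and uniformly distributed, then $t(a)$ is uniformly distributed on $[0,1]$. To $\gamma\in\Gamma$ we attach the interlaced string
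\[
a(\gamma)=\big(\varepsilon_{b,1}(\gamma),\ \varepsilon_{b',1}(\gamma),\ \varepsilon_{b,2}(\gamma),\ \varepsilon_{b',2}(\gamma),\ \ldots\big)
\]
and the number $\varphi_{b,b'}(\gamma)=t(a(\gamma))$.

A \emph{cylinder} is the set of strings in which the first $n$ digits in odd positions and the first $n'$ digits in even positions are prescribed, for some $n,n'\ge0$. With $Q=b^nb'^{n'}$, such a cylinder $Z$ satisfies
\begin{equation}\label{eq:cyl}
\mathbb P(Z)=Q^{-2},\qquad \{\gamma\in\Gamma:a(\gamma)\in Z\}\ \text{ is a coset of } Q\Gamma .
\end{equation}

Choose distinct odd primes $b_1,\ldots,b_{2s}$, for instance the first $2s$ of them, and put $\varphi_i=\varphi_{b_{2i-1},b_{2i}}$. List the points of $C_0\cap U$, then those of $C_1\cap U$, and so on, each finite set in lexicographic order. By Lemma~\ref{lem:order} this gives an infinite list $\gamma_0,\gamma_1,\ldots$. We define
\[
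\cS_\Lambda=\big((\gamma_n,\varphi_1(\gamma_n),\ldots,\varphi_s(\gamma_n))\big)_{n\ge0}.
\]

\begin{thm}\label{thm:concrete}
If $\Lambda$ is admissible for the coordinate directions and for all directions in $\Theta$, then
\[
L^\Theta_{p,N}(\cS_\Lambda)\ll\frac{(\log N)^{d/2}}{N}\qquad\text{for all } N\ge2\text{ and }1\le p<\infty .
\]
\end{thm}

Here and in Sections~\ref{sec:haar} and~\ref{sec:proof}, implied constants depend only on $p$, $d$, $\Theta$, $\Lambda$ and the primes. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:concrete} and Lemma~\ref{lem:exist}.

\section{Littlewood--Paley inequalities and Haar expansions}\label{sec:haar}

In this section $2\le p<\infty$.

We first need a Littlewood--Paley inequality on the torus $\R^2/\Lambda$ in an arbitrary direction $\tau$. Fix $\kappa\in[1,2]$ such that none of the countably many numbers $|\xi\cdot\tau|$, $\xi\in\Lambda^*$, has the form $\kappa2^\mu$ with $\mu\in\N_0$. Put $J_0=[0,\kappa)$ and $J_\mu=[\kappa2^{\mu-1},\kappa2^\mu)$ for $\mu\ge1$. Let $P^\tau_\mu$ be the projection onto the frequencies $\xi$ with $|\xi\cdot\tau|\in J_\mu$. The next lemma is a standard transference argument.

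\begin{lem}\label{lem:LP}
Every trigonometric polynomial $f$ on $\R^2/\Lambda$ satisfies $\|f\|_p^2\ll\sum_{\mu\ge0}\|P^\tau_\mu f\|_p^2$.
\end{lem}

\begin{proof}
On the real line, the Littlewood--Paley inequality \cite[Chapter IV]{St70} gives
\[
\|g\|_p\ll\Big\|\Big(\sum_{\mu\ge0}|S_\mu g|^2\Big)^{1/2}\Big\|_p,
\]
where $S_\mu$ projects onto the frequencies whose absolute value lies in $J_\mu$. Apply it to $g(t)=f(\bs x+t\tau)\eta(t)$, where $\eta\neq0$ is a Schwartz function whose spectrum lies in a sufficiently small neighbourhood of $0$. By the choice of $\kappa$ we have $S_\mu g(t)=(P^\tau_\mu f)(\bs x+t\tau)\eta(t)$. Take $p$-th powers, integrate over $\bs x\in\R^2/\Lambda$ and cancel $\|\eta\|_p^p$. This gives $\|f\|_p\ll\|(\sum_\mu|P^\tau_\mu f|^2)^{1/2}\|_p$. Now use the triangle inequality in $L_{p/2}$.
\end{proof}

Next we consider the Haar expansion for a sequence of radices $(r_l)$. Let $\E_j$ be the operator which averages a function on $[0,1)$ over each interval $[n/R_j,(n+1)/R_j)$. Put $\Delta_0=\E_0$ and $\Delta_j=\E_j-\E_{j-1}$ for $j\ge1$. For a function of $\bs z\in[0,1)^s$ and $\bs j\in\N_0^s$, let $\Delta_{\bs j}$ act as $\Delta_{j_i}$ in the variable $z_i$, with the radices of that variable. Write $|\bs j|=j_1+\cdots+j_s$.

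Burkholder's inequality \cite{B73} states that $\|f\|_p\ll_p\|(\sum_j|\Delta_jf|^2)^{1/2}\|_p$. We combine it with the triangle inequality in $L_{p/2}$ and apply it in one variable after another. This gives
\begin{equation}\label{eq:burk}
\|F\|_p^2\ll_{p,s}\sum_{\bs j\in\N_0^s}\|\Delta_{\bs j}F\|_p^2 .
\end{equation}
Here $F$ may depend on further variables, which are included in the norms.

The following lemma is where the interlacing is used. Let $\chi_t$ be the indicator function of $(t,1]$.

\begin{lem}\label{lem:haar}
Let the radices be as in Section~\ref{sec:seq} and let $j\ge0$.
\begin{enumerate}
\item[(a)] For every $t\in[0,1]$ we have $\|\Delta_j\chi_t\|_p\ll2^{-j/p}$.
\item[(b)] For every $z\in[0,1)$ there are cylinders $Z_1,Z_2,\ldots$ and real numbers $c_1,c_2,\ldots$ with $\sum_n|c_n|\ll1$ such that
\[
(\Delta_j\chi_{t(a)})(z)=\sum_nc_n\mathbf 1_{Z_n}(a)\qquad\text{for every digit string }a .
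\]
\end{enumerate}
The implied constants do not depend on $j$, $t$ or $z$.
\end{lem}

\begin{proof}
Let $I_j(a)$ be the half-open interval of length $1/R_j$ with left endpoint $\sum_{l\le j}a_l/R_l$. The point $t(a)$ lies in its closure, at relative position
\[
\rho_j(a)=\sum_{l>j}\frac{R_j}{R_l}\,a_l\in[0,1].
\]
The function $\E_j\chi_{t(a)}$ equals $0$ to the left of $I_j(a)$, equals $1-\rho_j(a)$ on $I_j(a)$, and equals $1$ to the right of it. Hence $|\Delta_j\chi_{t(a)}|\le1$, and for $j\ge1$ this function vanishes outside $I_{j-1}(a)$. This proves (a).

Fix $z$. For $j\ge1$ there are only $r_j$ prefixes $(a_1,\ldots,a_j)$ with $z\in I_{j-1}(a)$. For $j=0$ there is only the empty prefix. The strings with a given prefix form a cylinder $Z$. Since $\rho_{j-1}=(a_j+\rho_j)/r_j$, on $Z$ we have
\[
(\Delta_j\chi_{t(a)})(z)=\alpha+\beta\rho_j(a)
\]
with constants $|\alpha|,|\beta|\le1$. So it suffices to expand $\rho_j\mathbf 1_Z$.

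Let $l>j$. Subdivide $Z$ by prescribing the digits in those positions of $(j,l]$ which have the same parity as $l$. This splits $Z$ into $n_l$ cylinders, where $n_l$ is the product of the radices in these positions. The digit $a_l$ is constant on each of them. The other $\lfloor(l-j)/2\rfloor$ positions of $(j,l]$ have radices at least $9$, so
\[
R_l/R_j\ge n_l\,9^{\lfloor(l-j)/2\rfloor}.
\]
Thus $(R_j/R_l)a_l\mathbf 1_Z$ is a linear combination of indicator functions of cylinders, and the absolute values of its coefficients add up to at most $r_l9^{-\lfloor(l-j)/2\rfloor}$. The sum of these bounds over $l>j$ is $O(1)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:concrete}}\label{sec:proof}

Since $\lambda_d(T(A))\le1$, we may assume $p\ge2$. The first lemma treats all dyadic refinements of $\Lambda$ together, with arbitrary shifts.

\begin{lem}\label{lem:planar}
Let $K$ be a $\Theta$-polygon of diameter at most $4$. For $0\le k\le m$ let $\mathcal C_k$ be a family of at most three translates of $2^{-k}\Lambda$. Then the function
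\[
f(\bs x)=\sum_{k=0}^m\sum_{C\in\mathcal C_k}\Big(\#\big(C\cap(K+\bs x)\big)-4^k\lambda_2(K)\Big)
\]
satisfies $\|f\|_{L_p(\R^2/\Lambda)}\ll m+1$.
\end{lem}

\begin{proof}
The function $f$ has mean zero. For $\xi\in\Lambda^*\setminus\{0\}$ its Fourier coefficient satisfies
\begin{equation}\label{eq:coef}
|\widehat f(\xi)|\le3\,|\widehat{\mathbf 1}_K(\xi)|\sum_{k\le m:\ \xi\in2^k\Lambda^*}4^k .
\end{equation}
Partition $\Lambda^*\setminus\{0\}$ into sets $\Xi_\tau$, $\tau\in\Theta$, by assigning to each $\xi$ a direction $\tau$ which minimizes $|\xi\cdot\tau|$. By the divergence theorem, a side of $K$ with direction $\tau'$ contributes $O(|\xi|^{-1}\min(1,|\xi\cdot\tau'|^{-1}))$ to $\widehat{\mathbf 1}_K(\xi)$. There are at most $2\,\#\Theta$ sides. Hence
\begin{equation}\label{eq:decay}
|\widehat{\mathbf 1}_K(\xi)|\ll\frac1{|\xi|\,(1+|\xi\cdot\tau|)}\qquad\text{for }\xi\in\Xi_\tau .
\end{equation}
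Let $g$ be the part of the Fourier series of $f$ over a finite subset of one set $\Xi_\tau$. It suffices to prove $\|g\|_p\ll m+1$ uniformly. Indeed, a subsequence of the partial sums of $f$ converges almost everywhere, and Fatou's lemma then applies.

Let $\tau^\perp$ be a direction perpendicular to $\tau$. For $\mu,\nu\ge0$ put $g_{\mu,\nu}=P^\tau_\mu P^{\tau^\perp}_\nu g$ and $h=\max(\mu,\nu)$. For every frequency $\xi$ of $g_{\mu,\nu}$, the number $|\xi|$ is of order $2^h$ and $1+|\xi\cdot\tau|$ is of order $2^\mu$.

Let $n_k$ be the number of these frequencies which lie in $2^k\Lambda^*$, and adjoin the origin to them. The difference of two of these $n_k+1$ points is a vector of $2^k\Lambda^*$ of length $O(2^h)$. By \eqref{eq:adm}, their values $\xi\cdot\tau$ are therefore separated by at least a constant times $4^k2^{-h}$. These values lie in an interval of length $O(2^\mu)$. So there is a constant $c_1$ with
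\[
n_k\le c_12^{\mu+h-2k}.
\]
In particular $n_k=0$ unless $2^{\mu+h-2k}\ge1/c_1$. The Hausdorff--Young inequality, \eqref{eq:coef} and \eqref{eq:decay} now give
\[
\|g_{\mu,\nu}\|_p\ll\sum_{k=0}^m\frac{4^k}{2^{\mu+h}}\,n_k^{1-1/p}
\ll\sum_{\substack{0\le k\le m\\ 2^{\mu+h-2k}\ge1/c_1}}2^{-(\mu+h-2k)/p}
\ll\min\big(1,2^{-(\mu+\nu-2m)/p}\big).
\]
Two applications of Lemma~\ref{lem:LP} yield
\[
\|g\|_p^2\ll\sum_{\mu,\nu\ge0}\min\big(1,2^{-2(\mu+\nu-2m)/p}\big)\ll(m+1)^2 . \qedhere
\]
\end{proof}

The same bound holds in every congruence class, uniformly in the modulus.

\begin{lem}\label{lem:class}
Let $K\subseteq U$ be a $\Theta$-polygon, let $M\ge1$, let $Q\ge1$ be odd and let $G$ be a coset of $Q\Gamma$ in $\Gamma$. Then
\[
f_G(\bs x)=\#\big(\Gamma_M\cap G\cap(K+\bs x)\big)-MQ^{-2}\lambda_2(K)
\]
satisfies $\|f_G\|_{L_p([-1,1]^2)}\ll\log(2M)$.
\end{lem}

\begin{proof}
Let $4^m\le M<4^{m+1}$ and split $\Gamma_M$ into blocks as in Lemma~\ref{lem:order}. Since $Q$ is odd, the natural map $2^{-k}\Lambda\to\Gamma/Q\Gamma$ is onto and has kernel $Q2^{-k}\Lambda$. So a block $C$ of level $k$ meets $G$ in a translate of $Q2^{-k}\Lambda$. It contributes
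\[
\#\big(C\cap G\cap(K+\bs x)\big)-4^kQ^{-2}\lambda_2(K)
\]
to $f_G(\bs x)$.

Choose $k_0\ge0$ such that $\omega=Q2^{-k_0}\in(1/2,1]$. If $k<k_0$, then $Q2^{-k}\ge1$ and the contribution is $O(1)$. There are at most $3(m+1)$ such blocks. If $k\ge k_0$, then $\omega^{-1}(C\cap G)$ is a translate of $2^{-(k-k_0)}\Lambda$. These blocks therefore contribute $f(\bs x/\omega)$, where $f$ is as in Lemma~\ref{lem:planar} for the polygon $\omega^{-1}K$. Finally, $\bs x/\omega$ lies in $[-2,2]^2$, which is covered by $O(1)$ fundamental domains of $\Lambda$.
\end{proof}

We now bring in the remaining coordinates.

\begin{prp}\label{prp:main}
Let $K\subseteq U$ be a $\Theta$-polygon and let $M\ge1$. For $\bs x\in[-1,1]^2$ and $\bs z\in[0,1]^s$ put
\[
F(\bs x,\bs z)=\#\{\gamma\in\Gamma_M\cap(K+\bs x):\ \varphi_i(\gamma)<z_i\text{ for }1\le i\le s\}-M\lambda_2(K)\,z_1\cdots z_s .
\]
Then $\|F\|_p\ll(\log(2M))^{1+s/2}$.
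\end{prp}

\begin{proof}
For $s=0$ this is Lemma~\ref{lem:class} with $Q=1$. Let $s\ge1$ and $\bs j\in\N_0^s$. Since $z=\int_0^1\chi_t(z)\dd t$, we have
\begin{equation}\label{eq:DF}
\Delta_{\bs j}F(\bs x,\bs z)=\sum_{\gamma\in\Gamma_M\cap(K+\bs x)}\ \prod_{i=1}^s(\Delta_{j_i}\chi_{\varphi_i(\gamma)})(z_i)
-M\lambda_2(K)\prod_{i=1}^s\int_0^1(\Delta_{j_i}\chi_t)(z_i)\dd t .
\end{equation}
The sum has $O(M)$ terms. So Lemma~\ref{lem:haar}(a) gives
\begin{equation}\label{eq:fine}
\|\Delta_{\bs j}F\|_p\ll M2^{-|\bs j|/p}.
\end{equation}

For a second bound, fix $\bs z$ and expand each factor in \eqref{eq:DF} by Lemma~\ref{lem:haar}(b). Different coordinates use different primes. By \eqref{eq:cyl} and the Chinese remainder theorem, a choice of one cylinder for each coordinate corresponds to a coset $G_n$ of $Q_n\Gamma$ with $Q_n$ odd, and the product of the probabilities of these cylinders is $Q_n^{-2}$. Hence there are numbers $c_n$ with $\sum_n|c_n|\ll1$ such that
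\[
\prod_{i=1}^s(\Delta_{j_i}\chi_{\varphi_i(\gamma)})(z_i)=\sum_nc_n\mathbf 1_{G_n}(\gamma),
\qquad
\prod_{i=1}^s\int_0^1(\Delta_{j_i}\chi_t)(z_i)\dd t=\sum_nc_nQ_n^{-2}.
\]
The second identity is obtained by averaging the expansions over all digit strings. Neither $c_n$ nor $G_n$ depends on $\bs x$. Therefore $\Delta_{\bs j}F(\bs x,\bs z)=\sum_nc_nf_{G_n}(\bs x)$. We apply Lemma~\ref{lem:class} for fixed $\bs z$ and then integrate over $\bs z$. This gives
\begin{equation}\label{eq:coarse}
\|\Delta_{\bs j}F\|_p\ll\log(2M).
\end{equation}

Put $j_0=2p\log_2(2M)$. For $|\bs j|>j_0$, the right-hand side of \eqref{eq:fine} is at most $2^{-|\bs j|/(2p)}$. Inserting \eqref{eq:coarse} and \eqref{eq:fine} into \eqref{eq:burk}, we obtain
\[
\|F\|_p^2\ll\sum_{|\bs j|\le j_0}(\log(2M))^2+\sum_{|\bs j|>j_0}2^{-|\bs j|/p}\ll(\log(2M))^{s+2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concrete}]
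The blocks $C_0,\ldots,C_{M-1}$ supply the first $M+\sigma(M)$ terms of $\cS_\Lambda$, and each block supplies at most $1+c_0$ terms. Given $N\ge2$, let $M\ge0$ be maximal with $M+\sigma(M)\le N$. Then $N-M-\sigma(M)=O(1)$. By Lemma~\ref{lem:order} we get $M\ll N$ and $|N-M|\ll\log N$. If $M=0$, then $N=O(1)$ and the claim is trivial. So let $M\ge1$.

Let $\cP$ consist of the first $N$ terms, and let $A=K\times B$ be a $\Theta$-prism with $T(A)\ne\emptyset$. After a translation we may assume $A\subseteq[0,1]^d$. Let $(\bs x,\bs w)\in T(A)$. Then $\bs x\in[-1,1]^2$ and $K+\bs x\subseteq U$. In particular, every point of $\Gamma_M$ in $K+\bs x$ gives a point of $\cP$. Inclusion and exclusion over the $2^s$ vertices $\bs v$ of $B$ yields
\[
N\,D_{\cP}\big(A+(\bs x,\bs w)\big)=\sum_{\bs v}\pm F(\bs x,\bs v+\bs w)+O(\log N),
\]
where $\bs v+\bs w\in[0,1]^s$. By Proposition~\ref{prp:main}, the $L_p$-norm of the right-hand side over $T(A)$ is $O((\log N)^{1+s/2})$, uniformly in $A$. Since $1+s/2=d/2$, the proof is complete.
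\end{proof}

\begin{rem}
The greedy rule was used only to bound $|N-M|$. Any order of the sub-blocks gives $|\sigma(M)|\ll(\log(2M))^2$, which suffices for $d\ge4$.
\end{rem}

\section{The proofs of Theorems~\ref{thm:sets} and~\ref{thm:lower}}\label{sec:rest}

We use the usual passage from sequences to point sets. Let $\cS=(\bs q_n)_{n\ge0}$ be a sequence, and let $\cP=\{(\bs q_n,n/N):0\le n<N\}$, a set with one more coordinate. For an interval $[\alpha,\beta)\subseteq[0,1]$, the condition $n/N\in[\alpha,\beta)$ means $\lceil N\alpha\rceil\le n<\lceil N\beta\rceil$. The number of these $n$ differs from $N(\beta-\alpha)$ by at most $1$. Hence
\begin{equation}\label{eq:lift}
N\,L^\Theta_{p,N}(\cP)\le2\max_{1\le n\le N}n\,L^\Theta_{p,n}(\cS)+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Part (a) follows from \eqref{eq:lift} and Theorem~\ref{thm:main} in dimension $d-1$.

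For (b) we may assume that $p\ge2$ and that $\Theta$ contains the coordinate directions. Let $\Lambda$ be admissible for all directions in $\Theta$. For $\bs w\in U$ put
\[
\cP_{\bs w}=\big\{(\gamma-\bs w,\varphi_1(\gamma),\ldots,\varphi_{d-3}(\gamma),i/N):\ 0\le i<N,\ \gamma\in C_i\cap(U+\bs w)\big\}.
\]
Let $K'\subseteq U$ be a $\Theta$-polygon, let $I\subseteq\{1,\ldots,d-2\}$ and let $\bs z\in[0,1]^{d-2}$. Let $B_I(\bs z)$ be the box whose $i$-th side is $[0,z_i)$ for $i\in I$ and $[0,1]$ otherwise. We claim that
\begin{equation}\label{eq:window}
\int_U\int_{[0,1]^{d-2}}\Big|\#\big(\cP_{\bs w}\cap(K'\times B_I(\bs z))\big)-N\lambda_d(K'\times B_I(\bs z))\Big|^p\dd\bs z\dd\bs w\ll(\log N)^{p(d-1)/2}.
\end{equation}
Indeed, fix $z_{d-2}>0$. Put $M=\lceil Nz_{d-2}\rceil$ if $d-2\in I$, and $M=N$ otherwise. Up to an error of at most $1$, the expression inside the absolute value is the function $F$ of Proposition~\ref{prp:main}, formed with those $\varphi_i$ for which $i\in I$ and $i\le d-3$. This proves \eqref{eq:window}.

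Now consider $A(r,\bs y)$. Up to boundaries, its planar factor is a disjoint union of at most four $\Theta$-polygons in $U$, which depend only on $r$, $y_1$ and $y_2$. The boundaries do not matter for almost all $\bs w$. Each other factor is an interval $[u,u+\ell)$ modulo $1$, where $u$ is uniformly distributed in $[0,1)$ when $\bs y$ is uniformly distributed. Its indicator function is
\[
\mathbf 1_{[0,\{u+\ell\})}-\mathbf 1_{[0,u)}+\lfloor u+\ell\rfloor\,\mathbf 1_{[0,1]},
\]
where $\{\cdot\}$ denotes the fractional part. Multiply out, apply \eqref{eq:window} to each term, and use Fubini's theorem. Together with the case $K'=U$, $I=\emptyset$ of \eqref{eq:window}, this shows that the average over $\bs w\in U$ of
\[
\int_0^1\!\int_{[0,1)^d}\big|\#(\cP_{\bs w}\cap A(r,\bs y))-N\lambda_d(A(r,\bs y))\big|^p\dd\bs y\dd r+|\#\cP_{\bs w}-N|^p
\]
is $O((\log N)^{p(d-1)/2})$. Choose $\bs w$ for which this quantity is at most its average. Adding or deleting $O((\log N)^{(d-1)/2})$ points gives the required $N$-point set.
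\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We follow Roth \cite{R54} and Schmidt \cite{S77}; compare \cite{KP22} for unanchored boxes. We may assume $1<p\le2$. Let $p'$ be the conjugate exponent.

Fix a parallelogram $\Pi\subseteq U$ which is a $\Theta$-polygon, and let $\omega$ be its area. Let $\Psi$ be an affine bijection of $[0,1]^d$ onto $\Pi\times[0,1]^{d-2}$ which acts on the first two coordinates only. For a box $B\subseteq[0,1]^d$ put
\[
E(B)=N\,D_{\cP}(\Psi B)=\#(\Psi^{-1}\cP\cap B)-\omega N\lambda_d(B).
\]

Choose $n$ with $2N\le2^n<4N$. For $\bs j\in\N_0^d$ with $|\bs j|=n$, consider the $2^n$ dyadic boxes with side lengths $2^{-j_1},\ldots,2^{-j_d}$. At least half of them have no point of $\Psi^{-1}\cP$ in their interior. Let $g_{\bs j}$ be the sum of the $\pm1$-valued tensor product Haar functions of these empty boxes, and let $g=\sum_{|\bs j|=n}g_{\bs j}$. For the Haar function $h$ of an empty box, the counting part of $E([0,\bs v))$ is orthogonal to $h(\bs v)$, while
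\[
\int_{[0,1]^d}v_1\cdots v_d\,h(\bs v)\dd\bs v=(-1/4)^d\,2^{-2n}.
\]
Consequently
\[
\Big|\int_{[0,1]^d}E([0,\bs v))\,g(\bs v)\dd\bs v\Big|\gg n^{d-1}.
\]
On the other hand, \eqref{eq:burk} with all radices equal to $2$ gives $\|g\|_{p'}\ll n^{(d-1)/2}$.

Let $B(\bs u,\bs v)$ be the half-open box with opposite vertices $\bs u$ and $\bs v$. Up to sign, $E(B(\bs u,\bs v))$ equals $E([0,\bs v))$ plus terms each of which is independent of some $v_i$. These terms are orthogonal to $g$. By H\"older's inequality,
\[
\int_{[0,1]^d}\int_{[0,1]^d}|E(B(\bs u,\bs v))|^p\dd\bs v\dd\bs u\gg n^{p(d-1)/2}.
\]
For almost every fixed value of $\bs v-\bs u$, the sets $\Psi B(\bs u,\bs v)$ are translates of one $\Theta$-prism inside the cube. So the left-hand side is at most $2^d\omega^{-1}(NL^\Theta_{p,N}(\cP))^p$. This proves the bound for point sets.

Now let $\cS$ be a sequence in $[0,1]^d$. The bound just proved, in dimension $d+1$, and \eqref{eq:lift} give
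\[
\max_{1\le n\le N}n\,L^\Theta_{p,n}(\cS)\gg(\log N)^{d/2}
\]
for all large $N$. Since $nL^\Theta_{p,n}(\cS)\le n$, the maximizing index $n$ tends to infinity with $N$. As $\log N\ge\log n$, the claim for sequences follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO15} K. Basu and A. B. Owen, Low discrepancy constructions in the triangle. SIAM J. Numer. Anal. 53 (2015), 743--761.

\bibitem{BC97} J. Beck and W. W. L. Chen, Irregularities of point distribution relative to convex polygons III. J. London Math. Soc. 56 (1997), 222--230.

\bibitem{BMPS} D. Bilyk, X. Ma, J. Pipher and C. Spencer, Directional discrepancy in two dimensions. Bull. London Math. Soc. 43 (2011), 1151--1166.

\bibitem{B73} D. L. Burkholder, Distribution function inequalities for martingales. Ann. Probab. 1 (1973), 19--42.

\bibitem{C80} W. W. L. Chen, On irregularities of distribution. Mathematika 27 (1980), 153--170.

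\bibitem{CT07} W. W. L. Chen and G. Travaglini, Discrepancy with respect to convex polygons. J. Complexity 23 (2007), 662--672.

\bibitem{Da56} H. Davenport, Note on irregularities of distribution. Mathematika 3 (1956), 131--135.

\bibitem{Di08} J. Dick, Walsh spaces containing smooth functions and quasi-Monte Carlo rules of arbitrary high order. SIAM J. Numer. Anal. 46 (2008), 1519--1553.

\bibitem{DHMP} J. Dick, A. Hinrichs, L. Markhasin and F. Pillichshammer, Optimal $L_p$-discrepancy bounds for second order digital sequences. Israel J. Math. 221 (2017), 489--510.

\bibitem{DP14} J. Dick and F. Pillichshammer, Optimal $L_2$ discrepancy bounds for higher order digital sequences over the finite field $\mathbb F_2$. Acta Arith. 162 (2014), 65--99.

\bibitem{Dr96} M. Drmota, Irregularities of distribution with respect to polytopes. Mathematika 43 (1996), 108--119.

\bibitem{H60} J. H. Halton, On the efficiency of certain quasi-random sequences of points in evaluating multi-dimensional integrals. Numer. Math. 2 (1960), 84--90.

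\bibitem{K95} Gy. K\'arolyi, Geometric discrepancy theorems in higher dimensions. Studia Sci. Math. Hungar. 30 (1995), 59--94.

\bibitem{KNP26} P. Kritzer, N. Nagel and F. Pillichshammer, Infinite sequences with optimal diaphony, periodic $L_2$-discrepancy, and beyond. arXiv:2606.05482, 2026.

\bibitem{KP22} R. Kritzinger and F. Pillichshammer, Exact order of extreme $L_p$ discrepancy of infinite sequences in arbitrary dimension. Arch. Math. 118 (2022), 169--179.

\bibitem{N17} A. Nikolov, Tighter bounds for the discrepancy of boxes and polytopes. Mathematika 63 (2017), 1091--1113.

\bibitem{P86} P. D. Proinov, On irregularities of distribution. C. R. Acad. Bulgare Sci. 39 (1986), 31--34.

\bibitem{R54} K. F. Roth, On irregularities of distribution. Mathematika 1 (1954), 73--79.

\bibitem{R79} K. F. Roth, On irregularities of distribution III. Acta Arith. 35 (1979), 373--384.

\bibitem{R80} K. F. Roth, On irregularities of distribution IV. Acta Arith. 37 (1980), 67--75.

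\bibitem{S66} W. M. Schmidt, On badly approximable numbers and certain games. Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem{S77} W. M. Schmidt, Irregularities of distribution X. In: Number Theory and Algebra, Academic Press, New York, 1977, 311--329.

\bibitem{Sk94} M. M. Skriganov, Constructions of uniform distributions in terms of geometry of numbers. Algebra i Analiz 6 (1994), 200--230.

\bibitem{Sk98} M. M. Skriganov, Ergodic theory on $SL(n)$, Diophantine approximations and anomalies in the lattice point problem. Invent. Math. 132 (1998), 1--72.

\bibitem{St70} E. M. Stein, Singular Integrals and Differentiability Properties of Functions. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
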